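\documentclass[oneside,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\frenchspacing

\title[Central leaf measures]{Orbit averages and central leaf measures of nonexpansive group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lindenstrauss and Schmidt that a singular invariant measure of a nonexpansive, ergodic and totally irreducible automorphism of a compact connected abelian group induces finite measures on the central leaves. The proof follows a single orbit and its central translates, and it also yields their theorems on virtual hyperbolicity and on closed invariant sets.
\end{abstract}

\maketitle

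\section{Introduction}

Let $X$ be a compact connected abelian group, written additively, and let $\lambda_X$ be its Haar probability measure. A continuous automorphism $\alpha$ of $X$ is called \emph{totally irreducible} if no power $\alpha^m$, $m\ge1$, preserves an infinite closed subgroup other than $X$. It is \emph{ergodic} if $\lambda_X$ is ergodic for it, and \emph{nonexpansive} if every neighbourhood of $0$ contains the orbit of a nonzero point. \emph{Throughout this paper $\alpha$ has these three properties.} The toral automorphism defined by the companion matrix of a Salem number is an example.

Such an automorphism acts by rotations on a densely embedded copy $X^{(0)}\subset X$ of some $\mathbb{C}^s$, whose cosets are the \emph{central leaves}. An invariant probability measure $\mu$ induces a locally finite measure $\rho_x$ on the leaf through almost every point $x$, by a construction which goes back to A.~Katok and R.~Spatzier \cite{KS}. The leaf measures of $\lambda_X$ are infinite. Our purpose is to give a simple proof of the main result of E.~Lindenstrauss and K.~Schmidt in \cite{LS}, according to which singular measures never behave in this way.

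\medskip\noindent\textbf{Theorem} (Theorem \ref{t:finite}).\,
\emph{If $\mu$ is an $\alpha$-invariant probability measure on $X$ and $\mu\perp\lambda_X$, then $\mu$-almost all of its central leaf measures $\rho_x$ have finite total mass.}

\medskip
The proof in \cite{LS} adapts B.~Host's approach \cite{Host} to Rudolph's theorem. It has four stages: a Galois-theoretic argument about pairs of eigenvalues; a power bound for an oscillatory integral, obtained from van der Corput's lemma and a sublevel set estimate; an inequality which bounds Fourier coefficients by an energy integral; and the construction of measures of small energy by averaging conditional measures over many scales. The theorem is discussed again in \cite{L1} and \cite{S}, but we know of no different proof.

The argument given here omits the Galois theory, the energy inequality and the averaging over scales, and it replaces the power bound by one integration by parts. It rests on the following fact, in which $\mu$ does not appear.

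\medskip\noindent\textbf{Proposition} (Proposition \ref{p:leaf}).\,
\emph{For each central leaf there is a sequence of times along which the orbit of every point of the leaf has a limit distribution. This distribution tends to $\lambda_X$ as the point tends to infinity in the leaf.}

\medskip
Hence the points at which the ergodic averages of a given nontrivial character stay above a given positive level form a bounded subset of each leaf. By the ergodic theorem, countably many sets of this kind carry every singular invariant measure, and by Fatou's lemma the leaf measures are finite almost everywhere on each of them.

We keep from \cite{LS} the compact group $\Gamma$ generated by the central rotation, and the idea that Haar measure arises from the oscillation of characters along large $\Gamma$-orbits. The other tools are also known, although we prove what we need. Lemma \ref{l:fatou} is a form of one half of the equivalence between recurrence and infinite leaf measures in \cite{L2}; the theorem is phrased in terms of recurrence in \cite{L1}. Lemma \ref{l:RL} is the principle of nonstationary phase (cf. \cite[Chapter VIII]{Stein}, and \cite{KSS} for the related equidistribution of dilated curves). The measure $\nu$ in the proof of Proposition \ref{p:leaf} is a joining in the sense of H.~Furstenberg \cite{F}. What appears to be new is that proposition and the deduction of the theorem from it.

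The proof of the theorem occupies Sections \ref{s:central}--\ref{s:finite}. In Sections \ref{s:virtual} and \ref{s:closed} we obtain the other two theorems of \cite{LS} from the same proposition, without using leaf measures.

\section{The central subgroup and its rotations}
\label{s:central}

We recall how $X^{(0)}$ is defined (cf. \cite[Sections 2--3]{LS}, and \cite{DSAO} for the underlying structure theory). The group $X$ is the quotient, by a discrete subgroup, of a finite product of completions $K_v$ of a number field $K=\mathbb{Q}(\theta)$, and $\alpha$ is induced by multiplication by $\theta$. In particular $X$ is metrizable and its dual group $\hat X$ is countable. Ergodicity means that $\theta$ is not a root of unity. The factors $K_v$ with $|\theta|_v=1$ make up a space $V=\mathbb{C}^s$, called $W^{(0)}$ in \cite{LS}, which we furnish with the Euclidean norm. The quotient map restricts to a continuous injective homomorphism $\pi\colon V\longrightarrow X$, and $X^{(0)}=\pi(V)$. With coordinate-wise multiplication in $V$,
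\begin{equation}
\label{eq:orbit}
\alpha^n(x+\pi(w))=\alpha^nx+\pi(\xi^nw)\qquad(x\in X,\ w\in V,\ n\in\mathbb{Z}),
\end{equation}
where the coordinates $\xi_1,\dots,\xi_s$ of $\xi$ are conjugates of $\theta$ of modulus $1$. None of them is a root of unity. The number field plays no further role.

The closure $\Gamma$ of $\{\xi^n:n\in\mathbb{Z}\}$ is a closed subgroup of a torus, and hence a finite union of cosets of a subtorus $\Gamma^0$. We give $\Gamma$ its flat metric and its Haar probability measure $d\gamma$.

For $a\in\hat X$ the map $w\mapsto\langle a,\pi(w)\rangle$ is a character of $V$, so that
\[
\langle a,\pi(w)\rangle=e^{i\ell_a(w)}
\]
for a real linear form $\ell_a\colon V\longrightarrow\mathbb{R}$. Total irreducibility enters through the next lemma.

\begin{lemm}
\label{l:gradient}
If $a\in\hat X$ and $u\in V$ are nonzero, then the gradient of the function $p_u(\gamma)=\ell_a(\gamma u)$ on $\Gamma$ is nonzero almost everywhere.
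\end{lemm}

\begin{proof}
As $p_u$ is real analytic, it would otherwise be constant on some coset $\gamma\Gamma^0$. Choose $m\ge1$ with $\xi^m\in\Gamma^0$. The vector $v=\xi^m\gamma u-\gamma u$ is nonzero, because no $\xi_j$ is a root of unity, and
\[
\ell_a(\xi^{mn}v)=p_u(\gamma\xi^{m(n+1)})-p_u(\gamma\xi^{mn})=0
\]
for every $n\in\mathbb{Z}$. Thus the infinite set $\pi(\mathbb{R}v)$ lies in
\[
\{x\in X:\langle a,\alpha^{mn}x\rangle=1\text{ for every }n\in\mathbb{Z}\}.
\]
This is a proper closed $\alpha^m$-invariant subgroup of $X$, contrary to total irreducibility.
\end{proof}

\section{Leaf measures and centrally bounded sets}
\label{s:leaf}

The leaf measures of $\mu$ are defined as follows (cf. \cite[Section 4]{LS}). One takes countably generated sigma-algebras $\mathcal{A}_k$, $k\ge1$, of Borel subsets of $X$. The atom $[x]_k$ of $x$ in $\mathcal{A}_k$ is a bounded piece of the leaf $x+\pi(V)$, and there is a ball $B_0\subset V$ with $[x]_1\subset x+\pi(B_0)$ for all $x$. The atoms exhaust the leaves: for almost every $x$ and every bounded $B\subset V$ one has $x+\pi(B)\subset[x]_k$ once $k$ is large. Write $\mu_x^k$ for the conditional probability measure of $\mu$ on $[x]_k$, and put $c_k(x)=1/\mu_x^k(x+\pi(B_0))$. Then $\rho_x$ is the measure on $V$ with
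\begin{equation}
\label{eq:rho}
\rho_x(B)=\lim_{k\to\infty}c_k(x)\,\mu_x^k(x+\pi(B))
\end{equation}
for all bounded Borel sets $B\subset V$.

For almost every $x$ and all $k,l$, the restrictions of $\mu_x^k$ and $\mu_x^l$ to $[x]_k\cap[x]_l$ are positive multiples of the conditional measure for $\mathcal{A}_k\vee\mathcal{A}_l$. Hence $c_k(x)$ is finite (take $l=1$) and the sequence in \eqref{eq:rho} is eventually constant. So $\rho_x$ is well defined and finite on bounded sets.

\begin{defi}
A set $E\subset X$ is \emph{centrally bounded} if
\[
E_x=\{w\in V:x+\pi(w)\in E\}
\]
is bounded for every $x\in X$. The bound may depend on $x$.
\end{defi}

\begin{lemm}
\label{l:fatou}
If $E\subset X$ is a centrally bounded Borel set, then $\rho_x(V)<\infty$ for $\mu$-almost every $x\in E$.
\end{lemm}

\begin{proof}
The function $f_k(x)=\mu_x^k(E)$ is the conditional expectation of $1_E$ with respect to $\mathcal{A}_k$. It is therefore positive almost everywhere on $E$, and
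\[
\int_E\frac{d\mu}{f_k}=\mu(\{f_k>0\})\le1.
\]
By Fatou's lemma, $\liminf_k1/f_k(x)<\infty$ for almost every $x\in E$. Since $\mu_x^k$ is carried by the leaf of $x$, equation \eqref{eq:rho} with $B=E_x$ shows that $c_k(x)f_k(x)\to\rho_x(E_x)<\infty$. Hence $\liminf_kc_k(x)<\infty$ for almost every $x\in E$. By \eqref{eq:rho} this number bounds $\rho_x(B)$ for every ball $B$, and so it bounds $\rho_x(V)$.
\end{proof}

\section{Orbit averages and the finiteness theorem}
\label{s:finite}

\begin{theo}[{\cite[Theorem 5.1]{LS}}]
\label{t:finite}
Suppose that the automorphism $\alpha$ of the compact connected abelian group $X$ is totally irreducible, ergodic and nonexpansive. If $\mu$ is an $\alpha$-invariant probability measure on $X$ and $\mu\perp\lambda_X$, then $\rho_x(V)<\infty$ for $\mu$-almost every $x$.
\end{theo}

We first prove a Riemann--Lebesgue lemma for $\Gamma$, and then the proposition announced in the introduction.

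\begin{lemm}
\label{l:RL}
For every nonzero $a\in\hat X$ and every $g\in L^1(\Gamma)$,
\[
\int_\Gamma g(\gamma)\,\langle a,\pi(\gamma w)\rangle\,d\gamma\longrightarrow0\qquad\text{as }\|w\|\to\infty.
\]
\end{lemm}

\begin{proof}
The unit sphere of $V$ is compact, so it is enough to consider a sequence $w_k=r_ku_k$ with $r_k\to+\infty$ and $u_k\to u\ne0$. By Lemma \ref{l:gradient} the open set $U=\{\nabla p_u\ne0\}$ has full measure, so $C_c^\infty(U)$ is dense in $L^1(\Gamma)$. As the integral is at most $\|g\|_1$ in modulus, we may assume that $g\in C_c^\infty(U)$.

Since $p_{u_k}\to p_u$ in $C^2(\Gamma)$, the vector fields $F_k=g\,\nabla p_{u_k}/\|\nabla p_{u_k}\|^2$, extended by zero off the support of $g$, are smooth and uniformly bounded in $C^1$ for large $k$. Integration by parts gives
\[
\int_\Gamma g\,e^{ir_kp_{u_k}}\,d\gamma
=\frac1{ir_k}\int_\Gamma F_k\cdot\nabla e^{ir_kp_{u_k}}\,d\gamma
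=\frac{i}{r_k}\int_\Gamma(\operatorname{div}F_k)\,e^{ir_kp_{u_k}}\,d\gamma,
\]
which tends to $0$.
\end{proof}

\begin{prop}
\label{p:leaf}
For every $x\in X$ there is a sequence $N_j\to\infty$ such that the weak${}^*$ limit
\[
\nu_w=\lim_{j\to\infty}\frac1{N_j}\sum_{n=0}^{N_j-1}\delta_{\alpha^n(x+\pi(w))}
\]
exists for every $w\in V$, and $\nu_w\to\lambda_X$ as $\|w\|\to\infty$.
\end{prop}

\begin{proof}
Choose $N_j$ so that the measures $\frac1{N_j}\sum_{n=0}^{N_j-1}\delta_{(\alpha^nx,\,\xi^n)}$ converge to a probability measure $\nu$ on $X\times\Gamma$. The projection of $\nu$ to $\Gamma$ is invariant under multiplication by $\xi$, so it is $d\gamma$. By \eqref{eq:orbit} the limit $\nu_w$ exists for every $w$: it is the image of $\nu$ under the continuous map $(y,\gamma)\mapsto y+\pi(\gamma w)$.

Let $a\in\hat X$ be nonzero, and let $g(\gamma)$ be the conditional expectation of $\langle a,y\rangle$ given $\gamma$ with respect to $\nu$. Then $|g|\le1$, $g$ does not depend on $w$, and
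\[
\int_X\langle a,y\rangle\,d\nu_w(y)
=\int_{X\times\Gamma}\langle a,y\rangle\langle a,\pi(\gamma w)\rangle\,d\nu
=\int_\Gamma g(\gamma)\,\langle a,\pi(\gamma w)\rangle\,d\gamma.
\]
By Lemma \ref{l:RL} every nontrivial Fourier coefficient of $\nu_w$ tends to $0$ as $\|w\|\to\infty$, which means that $\nu_w\to\lambda_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
For nonzero $a\in\hat X$ and integers $q\ge1$ we put
\begin{equation}
\label{eq:E}
\begin{gathered}
A_N^a(x)=\frac1N\sum_{n=0}^{N-1}\langle a,\alpha^nx\rangle,\\
E(a,q)=\Bigl\{x\in X:\liminf_{N\to\infty}|A_N^a(x)|>1/q\Bigr\}.
\end{gathered}
\end{equation}
The $E(a,q)$ are countably many $\alpha$-invariant Borel sets. They are centrally bounded by Proposition \ref{p:leaf}, since $x+\pi(w)\in E(a,q)$ implies that $|\int\langle a,y\rangle\,d\nu_w(y)|>1/q$. In view of Lemma \ref{l:fatou} it remains to show that the complement $G$ of their union is $\mu$-null.

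Let $a\ne0$. By Birkhoff's theorem $A_N^a$ converges $\mu$-almost everywhere, and on $G$ the limit can only be $0$. As $G$ is invariant, bounded convergence gives
\[
\int_G\langle a,x\rangle\,d\mu(x)=\lim_{N\to\infty}\int_GA_N^a\,d\mu=0.
\]
Hence the restriction of $\mu$ to $G$ equals $\mu(G)\lambda_X$. Since $\mu\perp\lambda_X$, it follows that $\mu(G)=0$.
\end{proof}

\section{Virtual hyperbolicity}
\label{s:virtual}

In the terminology of \cite{LS}, an invariant probability measure is \emph{virtually hyperbolic} if it is carried by an invariant Borel set containing at most one point of each central leaf. Two invariant probability measures are \emph{centrally equivalent} if some invariant joining of them is carried by $\{(x,y):x-y\in X^{(0)}\}$. For $w\in V$ we denote by $\tilde\lambda_w$ the image of $d\gamma$ under $\gamma\mapsto\pi(\gamma w)$.

\begin{theo}[{\cite[Theorem 1.3]{LS}}]
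Let $\mu\perp\lambda_X$ be an $\alpha$-invariant probability measure.
\begin{enumerate}
\item The measure $\mu$ is centrally equivalent to a virtually hyperbolic measure $\mu'$.
\item If no $\xi_j$ is an eigenvalue of $\alpha$ on $L^2(\mu)$, for instance if $\mu$ is weakly mixing, then $\mu$ itself is virtually hyperbolic.
\item If $\mu$ is ergodic, then for some $w\in V$ there is an ergodic decomposition $\mu'*\tilde\lambda_w=\int_\Gamma\mu_\gamma\,d\gamma$, continuous in $\gamma$, with $\mu_1=\mu$.
\end{enumerate}
\end{theo}

\begin{proof}
We follow the plan of \cite[Section 6]{LS}, but use the circumcentre of a bounded set in place of a centre of mass of $\rho_x$. List the sets $E(a,q)$ in \eqref{eq:E} as $E^1,E^2,\dots$, and let $X^*$ be the union of the leaves which meet one of them. We have seen that $X\smallsetminus X^*\subset G$ is $\mu$-null. For $x\in X^*$ let $C_x$ be the closure of the first nonempty set among $E^1_x,E^2_x,\dots$, and let $z(x)\in V$ be the centre of the smallest closed ball containing $C_x$.

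For open $O\subset V$ the sets $\{x:E^i_x\cap O\ne\varnothing\}$ are analytic, and the circumcentre of a compact set is continuous in the Hausdorff metric. Hence $X^*$ and $z$ are universally measurable. From $C_{\alpha x}=\xi C_x$ and $C_{x+\pi(w)}=C_x-w$ we get
\[
z(\alpha x)=\xi z(x),\qquad z(x+\pi(w))=z(x)-w.
\]
So $Z=\{x\in X^*:z(x)=0\}$ is invariant, it meets the leaf of $x\in X^*$ in the single point $\tau(x)=x+\pi(z(x))$, and $\tau$ commutes with $\alpha$. An invariant probability measure carried by $Z$ is carried by an invariant Borel subset of $Z$, and is thus virtually hyperbolic.

For (1) take $\mu'=\tau_*\mu$ and the joining $(\mathrm{id},\tau)_*\mu$. For (2) note that the bounded function $h_j=z_j/(1+|z_j|)$, formed from the $j$-th coordinate of $z$, satisfies $h_j\circ\alpha=\xi_jh_j$. It must vanish almost everywhere for each $j$, so that $\mu(Z)=1$.

In (3), ergodicity provides a $w\in V$ with $-z(x)\in\Gamma w$ almost everywhere. The image $\mu_\gamma$ of $\mu$ under the equivariant map $x\mapsto\tau(x)-\pi(\gamma z(x))$ is ergodic and depends continuously on $\gamma$. Clearly $\mu_1=\mu$, and $\int_\Gamma\mu_\gamma\,d\gamma=\mu'*\tilde\lambda_w$ by Fubini's theorem.
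\end{proof}

\section{Closed invariant sets}
\label{s:closed}

\begin{theo}[{\cite[Theorem 7.1]{LS}}]
If $Y\subsetneq X$ is closed and $\alpha$-invariant, then $Y_x=\{w\in V:x+\pi(w)\in Y\}$ is compact for every $x\in X$.
\end{theo}

\begin{proof}
Choose a continuous function $\phi$ on $X$ which vanishes on $Y$ and has $\int\phi\,d\lambda_X=1$. The measures of Proposition \ref{p:leaf} satisfy $\int\phi\,d\nu_w=0$ for every $w\in Y_x$, whereas $\int\phi\,d\nu_w\to1$ as $\|w\|\to\infty$. Hence the closed set $Y_x$ is bounded.
\end{proof}

\end{document}
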